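# Infinite interfaces in disordered Ising ferromagnets with a long-range tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ising ferromagnet on $\mathbb Z^d$ with independent nearest-neighbour couplings, to which an interaction $\kappa|i-j|^{-d-s}$ is added. We prove that, almost surely:

- in the plane, for all $s<1/2$ and $\kappa>0$, there are uncountably many non-constant ground states;
- in any dimension $d\ge2$ the same holds for $s<1-1/d$, and the normals of these ground states form a set of positive Hausdorff dimension;
- their interfaces follow a hyperplane up to a sublinear error, which cannot be made bounded.

The disorder may be arbitrarily strong and the tail arbitrarily weak. In particular, the absence of infinite interfaces in the planar disordered ferromagnet is not stable under small long-range perturbations.

**Contents.** 1. Introduction. 2. Periodic minimizers. 3. Height estimates. 4. Proof of Theorems 1.2 and 1.3. Appendix A. Conclusions.

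## 1. Introduction

At zero temperature, the spins of a ferromagnet tend to agree, and the two constant configurations are ground states. Any other ground state contains an infinite interface, which separates the two phases and cannot be improved by a finite modification.

In a crystal such interfaces are abundant. Caffarelli and de la Llave [CL05] found one near every hyperplane for periodic couplings of finite range. Cozzi, Dipierro and Valdinoci [CDV] did the same for long-range couplings, including those comparable to $|i-j|^{-d-s}$. See also [DSV] for the geometry of long-range ground states, and [B14] for the failure of the planelike property in almost periodic media.

Impurities change the picture. An interface now wanders in search of weak bonds, and in low dimension it is expected to leave every bounded region as the volume grows [HH85]. Whether a disordered ferromagnet has any non-constant ground state is a long-standing question, see [N97] and [BGP, Question 1.1]. For independent nearest-neighbour couplings, the following is known.

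- For $d=2$ the question is equivalent to the existence of bigeodesics in first-passage percolation. The recent preprint [OAI] excludes them for non-atomic laws, under a moment condition.
- For $d\ge4$, Bassan, Gilboa and Peled [BGP] construct non-constant ground states when the law is sufficiently concentrated. They do so by showing that the horizontal interface is localized.
- In no dimension can a non-constant ground state be chosen covariantly under all translations, for non-atomic integrable laws [WW].

For $d\le3$, and also in the presence of long-range forces, the available results on related models point towards delocalization [BK96, CELR, CDFL]. We are not aware of any construction of non-constant ground states on $\mathbb Z^2$ or $\mathbb Z^3$ with independent non-atomic disorder, whatever the range of the interaction. In this paper we give one, for interactions with a power-like tail.

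We now describe the setting. Let $d\ge2$, $s\in(0,1)$ and $\kappa>0$, and put
$$K(z):=\kappa|z|^{-d-s}\quad\text{for } z\in\mathbb R^d\setminus\{0\},\qquad K(0):=0,$$
where $|\cdot|$ is the Euclidean norm. The edges of $\mathbb Z^d$ carry independent, identically distributed variables $\eta_{ij}\ge0$ with
$$\mathbb E\,\eta^2<\infty .$$
The couplings are
$$J_{ij}:=\eta_{ij}\mathbf 1_{\{|i-j|=1\}}+K(i-j).\tag{1.1}$$
For a configuration $u:\mathbb Z^d\to\{-1,1\}$ and a finite set $\Gamma$, we let
$$H_\Gamma(u):=\sum_{\{i,j\}\cap\Gamma\neq\emptyset}J_{ij}\mathbf 1_{\{u_i\ne u_j\}},$$
the sum being over unordered pairs. We write $Q_w:=[-w,w]^d\cap\mathb Z^d$.

**Definition 1.1.** A configuration $u$ is a *ground state* if $H_\Gamma(u)\le H_\Gamma(v)$ for every finite $\Gamma$ and every $v$ equal to $u$ outside $\Gamma$. For $\gamma\in(0,1)$, it is *$\gamma$-planelike with normal $\omega\in S^{d-1}$* if there is $C$ such that
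$$\#\{i\in Q_w:\ u_i\,(\omega\cdot i)>0\}\le Cw^{d-1+\gamma}\quad\text{for all }w\ge1 .$$

A $\gamma$-planelike configuration is non-constant, and it determines its normal. Our first result concerns the plane.

**Theorem 1.2.** *Let $d=2$, $s\in(0,1/2)$ and $\kappa>0$. Almost surely there are uncountably many non-constant ground states. The set of normals of $\frac12$-planelike ground states has Hausdorff dimension at least $\frac{2-4s}{3-2s}$ in every arc of $S^1$.*

For non-atomic $\eta$ and $\kappa=0$, only the constant ground states exist by [OAI]. Theorem 1.2 shows that any $\kappa>0$ reverses this conclusion. It is a case of the following statement, in which
$$\zeta:=\max\Big\{s,\ \frac{3+2s-d}{4}\Big\}.\tag{1.2}$$
If $s<1-1/d$, then also $\zeta<1-1/d$. Indeed, $\zeta=(1+2s)/4$ for $d=2$ and $\zeta=s$ for $d\ge3$.

**Theorem 1.3.** *Let $d\ge2$, $0<s<1-1/d$, $\kappa>0$ and $\gamma\in(\zeta,1-1/d)$. Almost surely, for every non-empty open set $U\subset S^{d-1}$, the set of $\omega\in U$ that are normals of $\gamma$-planelike ground states has Hausdorff dimension at least*
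$$d-1-\frac{\gamma}{1-\gamma}>0 .$$

For bounded disorder, the whole interface is confined near the hyperplane.

**Corollary 1.4.** *Suppose also that $\eta$ is bounded. If $u$ is one of these ground states and $\omega$ is its normal, then $|\omega\cdot i|\le C(1+|i|)^{1-(1-\gamma)/d}$ for every site $i$ that has a neighbour of opposite spin.*

In contrast with the periodic case, the sublinear bound cannot be replaced by a constant.

**Theorem 1.5.** *Let $s\in(0,1)$ and suppose that $\eta$ is not deterministic. Almost surely, there are no $\omega$, $M$ and ground state $u$ with $u=1$ on $\{\omega\cdot i<-M\}$ and $u=-1$ on $\{\omega\cdot i>M\}$.*

We do not claim that the range $s<1-1/d$ is optimal. Our constants degenerate as $\kappa\to0$, so the purely nearest-neighbour problem on $\mathbb Z^3$ is not decided here.

The proof takes from [CDV] the idea of constructing minimal minimizers for all rational slopes at once, with estimates that are uniform in the slope. In a periodic medium, the Birkhoff property, that is, monotonicity under lattice translations, keeps each of them flat. Here this property fails. However, the long-range energy measures precisely the amount by which it fails, and this leads to height fluctuations of order at most $w^\zeta$ at scale $w$.

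We do not try to localize any one of these interfaces. At scale $N$, the interfaces of a given slope may cover only a fraction $N^{-\zeta}$ of space. On the other hand, at least $N^{(d-1)(1-\zeta)}$ slopes can be told apart at this scale. When $\zeta<1-1/d$ the second effect prevails, and all the slopes together cover a positive fraction of space.

Several ingredients come from earlier work.

- Bounding heights by shifting the disorder vertically and using concentration is the method of Dembin, Elboim, Hadas and Peled [DEHP] for harmonic surfaces. Integer shifts appear in [BGP].
- The effect of a deformation on a power-like kernel is estimated in the spirit of [SV].
- The count of slopes reverses Newman's heuristic against bigeodesics, see [ADH]. We make it rigorous by an overlap estimate like Córdoba's for the Kakeya problem [C77].

The periodic minimizers are constructed in Section 2, and their heights are estimated in Section 3. Section 4 contains the proofs of Theorems 1.2 and 1.3 and of Corollary 1.4. Theorem 1.5 is proved in Appendix A.

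## 2. Periodic minimizers

We put $n:=d-1$ and write sites as $(x,k)\in\mathbb Z^n\times\mathbb Z$. A configuration is encoded by $\chi:=(1+u)/2$. For a function $\varphi$ on $\mathbb Z^n$, we let $\nabla_a\varphi(x):=\varphi(x+a)-\varphi(x)$.

In Sections 2 and 3, the constants $c,C>0$ depend only on $d$, $s$, $\kappa$ and $\mathbb E\eta^2$.

### 2.1. Constrained minimizers

Let $N$ be a large power of two, and set
$$T:=\{0,\dots,N-1\}^n,\qquad\varepsilon:=N^{-1-s}.$$
We identify $T$ with the torus $\mathbb Z^n/N\mathbb Z^n$. Fix a slope $p\in[-1,1]^n\cap N^{-1}\mathbb Z^n$ and an offset $t\in\mathbb Z$.

We call $\chi$ *admissible* if $\chi(x+Ne_j,k+Np_j)=\chi(x,k)$ for $j\le n$, and if in each column $\chi=1$ far below and $\chi=0$ far above. The *height* $h(x)$ is the integer for which
$$\sum_k\big(\chi(x,k)-\mathbf 1_{\{k<h(x)\}}\big)=0 .$$
The function $g(x):=h(x)-p\cdot x-t$ is $N$-periodic.

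For $(a,\delta)\in\mathbb Z^n\times\mathbb Z$, we write $b:=\delta-p\cdot a$ and define
$$B^+(x;a,\delta):=\#\{k:\chi(x,k)=0,\ \chi(x+a,k+\delta)=1\},$$
$$B^-(x;a,\delta):=\#\{k:\chi(x,k)=1,\ \chi(x+a,k+\delta)=0\}.$$
Then $D:=B^++B^-$ counts the broken bonds with displacement $(a,\delta)$ issuing from the column $x$, and
$$B^+-B^-=\nabla_ag(x)-b.\tag{2.1}$$
Let $B:=B^+$ if $b\ge0$, and $B:=B^-$ if $b<0$. Thus $B$ vanishes identically exactly when $\chi$ has the Birkhoff property. We set
$$e_a(x):=\sum_{\delta}K(a,\delta)B(x;a,\delta),\qquad \mathcal K(\chi):=\sum_{x\in T}\sum_{a\in\mathbb Z^n}e_a(x).$$
The sums converge, since $B$ is bounded for each admissible $\chi$. By (2.1) and the periodicity of $g$,
$$\mathcal K(\chi)=\frac12\sum_{x\in T}\sum_{(a,\delta)}K(a,\delta)\big(D(x;a,\delta)-|b|\big).\tag{2.2}$$
So $\mathcal K$ is the long-range energy of one period, minus that of a half-space.

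Write $\eta_{i,j}$ for the variable on the edge $\{i,i+e_j\}$. We also define
$$\mathcal R(\chi):=\sum_{i\in T\times\mathbb Z}\ \sum_{j=1}^d\eta_{i,j}\,|\chi(i)-\chi(i+e_j)|,$$
$$\mathcal M(\chi):=\varepsilon\sum_{(x,k)\in T\times\mathbb Z}\big(k+\tfrac12-p\cdot x-t\big)\big(\chi(x,k)-\chi^0(x,k)\big),$$
where $\chi^0(x,k):=\mathbf 1_{\{k+1/2<p\cdot x+t\}}$. The weak field $\mathcal M$ replaces the hard constraint of [CDV]. The functional to be minimized is
$$G:=\mathcal K+\mathcal R+\mathcal M .$$
All three terms are non-negative. For every $p$ and $t$, it involves the same independent variables $\eta_{i,j}$, $i\in T\times\mathbb Z$.

### 2.2. The minimal minimizer

Only finitely many admissible configurations have $\mathcal M$ below a given level, so $G$ attains its minimum $G_{\min}(\eta)$. By (2.2) and the argument of [CDV, Lemma 2.1],
$$G(\min\{\chi,\chi'\})+G(\max\{\chi,\chi'\})\le G(\chi)+G(\chi').$$
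Hence there is a smallest minimizer $\chi_{p,t}$. It is a measurable function of $\eta$. Translating $\eta$ vertically by $l$, and replacing $t$ with $t+l$, translates it by $l$.

Until the end of Section 3, the quantities $h$, $g$, $B$, $D$ and $e_a$ refer to $\chi=\chi_{p,t}$. For a random function $\varphi$ on $T$, we write
$$[\![\varphi]\!]:=N^{-n}\sum_{x\in T}\mathbb E|\varphi(x)| .$$

### 2.3. An energy estimate

Let $\nu(x):=\sum_{j=1}^dD(x;e_j)$ be the number of broken nearest-neighbour bonds issuing from the column $x$.

**Lemma 2.1.** *We have $G_{\min}\in L^2$ and $[\![\sum_ae_a]\!]+[\![\nu]\!]\le C$.*

*Proof.* The half-space $\chi^0$ has $\mathcal K=\mathcal M=0$, and it breaks at most $dN^n$ nearest-neighbour bonds per period. Since $\mathcal K(\chi)\le G_{\min}\le\mathcal R(\chi^0)$, we obtain the first claim and the bound on $\sum_ae_a$. By (2.1), $\sum_x\nu(x)\le C\mathcal K(\chi)+dN^n$. ∎

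### 2.4. The Birkhoff property on average

The height describes a column well only if there are few overhangs. We measure them by
$$O(x):=\#\{k\ge h(x):\chi(x,k)=1\}=\#\{k<h(x):\chi(x,k)=0\}.$$

**Lemma 2.2.** *For every $w\ge1$, we have $[\![\min\{O,w\}]\!]\le Cw^s$.*

*Proof.* Let $\delta\ge1$, and let $z=(a,\delta')$ satisfy $|a|_\infty\le\delta$ and $0\le\delta'-p\cdot a\le\delta$. Both $z$ and $z':=(0,\delta)-z$ have $b\ge0$, so
$$B(x;0,\delta)\le B(x;z)+B(x+a;z').$$
There are at least $c\delta^d$ such vectors $z$, and $|z|,|z'|\le C\delta$. Averaging over them and using Lemma 2.1, we find $[\![B(\cdot\,;0,\delta)]\!]\le C\delta^s$.

Call *inversion* a pair $k<k'$ with $\chi(x,k)=0$ and $\chi(x,k')=1$. The number $I_r(x)$ of inversions with $k'-k\le r$ equals $\sum_{\delta=1}^rB(x;0,\delta)$. Thus $[\![I_r]\!]\le Cr^{1+s}$.

We claim that $O(x)\ge2m$ implies $I_{8m}(x)\ge m^2$. List the ones at or above $h=h(x)$ as $o_1<o_2<\cdots$, and the zeros below $h$ as $z_1>z_2>\cdots$.

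- If $o_m<h+4m$ and $z_m\ge h-4m$, the first $m$ elements of the two lists form $m^2$ inversions with gap less than $8m$.
- If $o_m\ge h+4m$, then for $m\le l\le2m$ the $4m$ sites just below $o_l$ contain fewer than $2m$ ones. They therefore contain at least $2m$ zeros, and the claim follows.
- The case $z_m<h-4m$ is symmetric.

By Markov's inequality, $[\![\mathbf 1_{\{O\ge2m\}}]\!]\le Cm^{s-1}$. Summing over $m\le w$ gives the result. ∎

## 3. Height estimates

The goal of this section is the following bound, which is uniform in $N$, $p$ and $t$.

**Proposition 3.1.** *We have $[\![g]\!]\le CN^\zeta$, and $[\![\nabla_ag]\!]\le C|a|^\zeta$ for all $a\in\mathbb Z^n$.*

We will show that $g$ solves, up to controlled errors, a linear equation of order $1+s$. For $a\ne0$, let $\lambda_a:=K(a,p\cdot a)$, which is comparable to $|a|^{-n-1-s}$. The relevant operator on $N$-periodic functions is
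$$A\varphi(x):=2\sum_{a\ne0}\lambda_a\big(\varphi(x)-\varphi(x+a)\big)+\varepsilon\varphi(x).$$
With $\langle\cdot,\cdot\rangle$ denoting the scalar product of $\ell^2(T)$, it satisfies
$$\langle A\varphi,\psi\rangle=\sum_{x\in T}\sum_{a\ne0}\lambda_a\nabla_a\varphi\,\nabla_a\psi+\varepsilon\langle\varphi,\psi\rangle .$$

### 3.1. Vertical deformations

Let $\tau:T\to\mathbb Z$ satisfy $|\nabla_{e_j}\tau|\le1$ for $j\le n$, and put
$$\chi^\tau(x,k):=\chi(x,k-\tau(x)).$$
This configuration is admissible, and its height is $h+\tau$.

**Lemma 3.2.** *It holds that*
$$(\mathcal K+\mathcal M)(\chi^\tau)-(\mathcal K+\mathcal M)(\chi)\le\langle Ag,\tau\rangle+C\langle A\tau,\tau\rangle+C\sum_{x\in T}\sum_{a\ne0}\frac{|\nabla_a\tau(x)|}{|a|}\,e_a(x).$$

*Proof.* Raising the column $x$ by one unit changes $\mathcal M$ by $\varepsilon(g(x)+\frac12)$, as a summation by parts shows. Hence $\mathcal M$ changes by exactly $\varepsilon\sum_x(g\tau+\tau^2/2)$.

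Next, let $R:=\min\{B^+,B^-\}$. By (2.1),
$$e_a(x)=W_a(\nabla_ag(x))+\sum_\delta K(a,\delta)R(x;a,\delta),\tag{3.1}$$
where, with $b=\delta-p\cdot a$ as before,
$$W_a(y):=\sum_{\delta:\,b\ge0}K(a,\delta)(y-b)_++\sum_{\delta:\,b<0}K(a,\delta)(b-y)_+ .$$
The term $e_0$ is not affected by the deformation. Fix $a\ne0$ and $x$, and write $q:=\nabla_a\tau(x)$. This is an integer with $|q|\le C|a|$.

The deformation replaces $R(x;a,\delta)$ with $R(x;a,\delta-q)$. Moreover,
$$|K(a,\delta+q)-K(a,\delta)|\le C\frac{|q|}{|a|}K(a,\delta).$$
After a change of the summation index, we see that the second term in (3.1) changes by at most $C|q||a|^{-1}e_a(x)$.

For the first term, it suffices to prove that
$$|W_a(y+q)-W_a(y)-\lambda_ayq|\le C\lambda_aq^2+C\frac{|q|}{|a|}W_a(y)\quad\text{for all }y\in\mathbb R.\tag{3.2}$$
Let $\varrho(y):=\min\{y^2,|a||y|\}$. Almost everywhere, $W_a'(y)$ is the signed sum of $K(a,\delta)$ over the $\delta$ for which $b$ lies between $0$ and $y$. Since $K(a,\cdot)$ is unimodal with maximum at most $C\lambda_a$, this sum differs from $\int_0^yK(a,p\cdot a+r)\,dr$ by at most $C\lambda_a$. Also,
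$$|K(a,p\cdot a+r)-\lambda_a|\le C\lambda_a\min\{|r|/|a|,1\}.$$
Therefore
$$|W_a'(y)-\lambda_ay|\le C\lambda_a\big(1+\varrho(y)/|a|\big).\tag{3.3}$$

If $|y|\ge4$, there are at least $c\min\{|y|,|a|\}$ integers $\delta$ with $b$ between $0$ and $y$ and $|b|\le\min\{|y|/2,2|a|\}$. Each of them contributes at least $c\lambda_a|y|$ to $W_a(y)$. So, for every $y$,
$$\lambda_a\varrho(y)\le C\big(W_a(y)+\lambda_a\big).\tag{3.4}$$
We now integrate (3.3) from $y$ to $y+q$. Using (3.4), the fact that $\varrho/|a|$ is $2$-Lipschitz, and $|q|\le q^2$, we obtain (3.2). Summing over $x$ and $a$ completes the proof. ∎

### 3.2. An approximate Euler–Lagrange equation

For $1\le w\le N$, let $\mathcal T_w$ be the class of functions $f:T\to[-1,1]$ that satisfy $|\nabla_{e_j}f|\le1/w$ for $j\le n$ and are supported on at most $(2w)^n$ sites. For such $f$,
$$\|\nabla_af\|_{\ell^1}\le C|a|w^{n-1},\qquad\|\nabla_af\|_{\ell^2}^2\le Cw^n\min\{1,|a|/w\}^2 .$$
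Since $\varepsilon\le w^{-1-s}$, it follows that
$$\langle Af,f\rangle\le Cw^{n-1-s},\qquad\sum_{a\ne0}\lambda_a\|\nabla_af\|_{\ell^1}+\varepsilon\|f\|_{\ell^1}\le Cw^{n-1}.\tag{3.5}$$
We write $f_y:=f(\cdot-y)$.

**Lemma 3.3.** *For every $f\in\mathcal T_w$,*
$$N^{-n}\sum_{y\in T}\mathbb E\,|\langle Ag,f_y\rangle|\le Cw^{n-1-s+\zeta}.$$

*Proof.* Let $V$ be uniform on $[0,1)$ and independent of $\eta$, and set
$$\tau:=\lfloor w^\zeta f_y+V\rfloor .$$
Since $\zeta<1$, we have $|\nabla_{e_j}\tau|\le1$. Also, $\tau$ vanishes wherever $f_y$ does.

As $V$ varies, each of $\tau(x)$ and $\nabla_a\tau(x)$ takes at most two consecutive integer values. Hence
$$\mathbb E_V\tau=w^\zeta f_y,\qquad\mathbb E_V|\nabla_a\tau|=w^\zeta|\nabla_af_y|,\tag{3.6}$$
and $\mathbb E_V(\nabla_a\tau)^2\le w^{2\zeta}(\nabla_af_y)^2+w^\zeta|\nabla_af_y|$. The analogous bound holds for $\mathbb E_V\tau^2$. By (3.5),
$$\mathbb E_V\langle A\tau,\tau\rangle\le C\big(w^{2\zeta+n-1-s}+w^{\zeta+n-1}\big).\tag{3.7}$$

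*The deformed environment.* For fixed $y$ and $V$, define
$$\eta^\tau_{(x,k),j}:=\eta_{(x,k-\tau(x)),j}\qquad\text{if } j=d,\ \text{ or if } j\le n \text{ and }\nabla_{e_j}\tau(x)=0 .$$
On the remaining edges, let $\eta^\tau$ consist of fresh independent copies of $\eta$.

Let $S_y$ be the set of $x\in T$ such that $f_y$ is non-zero at $x$ or at one of the points $x+e_j$. Then $\#S_y\le Cw^n$. The environments $\eta$ and $\eta^\tau$ coincide on the columns outside $S_y$. Given the $\sigma$-field $\mathcal F$ generated by these columns, they have the same law.

Resampling one variable increases $G_{\min}$ by at most its new value, and only if $\chi$ breaks the corresponding bond. The Efron–Stein inequality [BLM, Theorem 3.1] states that a variance is at most the sum of the expected squares of such increases. It gives
$$\mathbb E\,\mathrm{Var}(G_{\min}\mid\mathcal F)\le\mathbb E\eta^2\sum_{x\in S_y}\mathbb E\,\nu(x).$$
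We average over $y$, and use Lemma 2.1 and Jensen's inequality, to get
$$N^{-n}\sum_y\mathbb E\,|G_{\min}(\eta^\tau)-G_{\min}(\eta)|\le Cw^{n/2}.\tag{3.8}$$

*The comparison.* We use $\chi^\tau$ as a competitor in the environment $\eta^\tau$. The bonds that carry a shifted variable contribute at most $\mathcal R(\chi)$ to its energy. Let $\Phi\ge0$ be the contribution of the fresh variables. Lemma 3.2 yields
$$-\langle Ag,\tau\rangle\le|G_{\min}(\eta^\tau)-G_{\min}(\eta)|+\Phi+C\langle A\tau,\tau\rangle+C\sum_{x}\sum_{a\ne0}\frac{|\nabla_a\tau(x)|}{|a|}e_a(x).\tag{3.9}$$

If $\nabla_{e_j}\tau(x)\neq0$, the number of bonds from the column $x$ in the direction $e_j$ that are broken by $\chi^\tau$ is
$$D(x;e_j,-\nabla_{e_j}\tau(x))\le\nu(x)+\nu(x+e_j).$$
So the mean of $\Phi$ over the fresh variables is at most
$$C\sum_x\sum_{j\le n}|\nabla_{e_j}\tau(x)|\,\big(\nu(x)+\nu(x+e_j)\big).$$
By (3.6), for every $x$ and $a\ne0$,
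$$N^{-n}\sum_y\mathbb E_V\frac{|\nabla_a\tau(x)|}{|a|}\le CN^{-n}w^{\zeta+n-1}.$$
Since $\chi$ depends on neither $y$ nor $V$, Lemma 2.1 shows that $\Phi$ and the last term in (3.9) have mean at most $Cw^{\zeta+n-1}$, after averaging over $y$.

We now take the conditional expectation of (3.9) given $\eta$. Its left-hand side becomes $-w^\zeta\langle Ag,f_y\rangle$, and its right-hand side is non-negative. The same argument applies to $-f$. Together with (3.7) and (3.8), this gives
$$w^\zeta N^{-n}\sum_y\mathbb E|\langle Ag,f_y\rangle|\le C\big(w^{2\zeta+n-1-s}+w^{\zeta+n-1}+w^{n/2}\big).$$
By (1.2), we have $\zeta\ge s$ and $2\zeta\ge1+s-n/2$. Hence the first term on the right dominates the other two. ∎

### 3.3. Inversion of the operator

The symbol of $A$ is
$$\sigma(\xi)=\varepsilon+2\sum_{a\ne0}\lambda_a\big(1-\cos(a\cdot\xi)\big).$$

**Lemma 3.4.** *For $\xi\in[-\pi,\pi]^n\setminus\{0\}$ and every multi-index $\beta\ne0$,*
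$$\sigma(\xi)\ge c|\xi|^{1+s},\qquad|\partial^\beta\sigma(\xi)|\le C_\beta|\xi|^{1+s-|\beta|}.$$

*Proof.* The lower bound follows by keeping only the terms with $|a|\le\max\{1,1/|\xi|\}$.

The function $a\mapsto K(a,p\cdot a)$ is homogeneous of degree $-n-1-s$ and smooth away from $0$, uniformly in $p$. Split it into smooth pieces supported where $|a|$ is comparable to a dyadic number $\rho$.

If $\rho|\xi|\le1$, the corresponding piece contributes to $|\partial^\beta\sigma|$ at most $C\rho^{1-s}|\xi|$ when $|\beta|=1$, and at most $C_\beta\rho^{|\beta|-1-s}$ when $|\beta|\ge2$. If $\rho|\xi|>1$, summing by parts $|\beta|$ times bounds its contribution by $C_\beta\rho^{-1-s}|\xi|^{-|\beta|}$. The sums over $\rho$ are geometric and give the claim. ∎

*Proof of Proposition 3.1.* Let $\phi$ be smooth, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. On $[-\pi,\pi]^n$, set
$$\psi_1(\xi):=1-\phi(\xi),\qquad\psi_w(\xi):=\phi(w\xi/2)-\phi(w\xi)\quad\text{for } w=2,4,\dots,N .$$
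These functions sum to $1-\phi(N\xi)$, and $\phi(N\xi)$ vanishes at every non-zero frequency of $T$. Therefore
$$g=\bar g+\sum_wg_w,\qquad g_w:=\Gamma_w*Ag,$$
where $\bar g$ is the average of $g$ over $T$, and $\Gamma_w$ is the kernel on $\mathbb Z^n$ with Fourier transform $\psi_w/\sigma$.

We have $\langle Ag,1\rangle=\varepsilon N^n\bar g$. Lemma 3.3 with $f\equiv1$ and $w=N$ then gives $\mathbb E|\bar g|\le CN^\zeta$.

By Lemma 3.4, $|\partial^\beta(\psi_w/\sigma)|\le C_\beta w^{1+s+|\beta|}$, and $\psi_w$ is supported where $|\xi|\le C/w$. Integrating by parts, we find that the discrete derivatives of $\Gamma_w$ of order $l\le2$ are bounded by
$$Cw^{1+s-n-l}(1+|x|/w)^{-n-1}.$$
Multiply $\Gamma_w$ by a partition of unity made of tent functions of width $2w$, and periodize each piece. This expresses the convolution with $\Gamma_w$ as a combination of convolutions with elements of $\mathcal T_w$, with coefficients of total size at most $Cw^{1+s-n}$. The same is true for $\nabla_{e_j}\Gamma_w$, with total size at most $Cw^{s-n}$.

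Lemma 3.3 now gives
$$[\![g_w]\!]\le Cw^\zeta,\qquad[\![\nabla_{e_j}g_w]\!]\le Cw^{\zeta-1}.$$
Consequently $[\![g]\!]\le CN^\zeta$ and, since $0<\zeta<1$,
$$[\![\nabla_ag]\!]\le C\sum_ww^\zeta\min\{1,|a|/w\}\le C|a|^\zeta .\qquad∎$$

## 4. Proof of Theorems 1.2 and 1.3

Fix $\gamma\in(\zeta,1-1/d)$, and note that $\gamma/(1-\gamma)<n$. Fix also a closed cube of slopes $I\subset[-1,1]^n$ with non-empty interior, and a number
$$0<\alpha<n-\frac\gamma{1-\gamma}.$$
Constants may now depend on $\gamma$, $I$ and $\alpha$ as well. We write $h_{p,t}$, $g_{p,t}$ and $O_{p,t}$ for the quantities associated with $\chi_{p,t}$.

### 4.1. Good columns

We call $x\in T$ *good for $(p,t)$* if $|g_{p,t}(x)|\le MN^\gamma$ and, for every dyadic $w\le N$,
$$\frac1{(2w+1)^n}\sum_{|a|_\infty\le w}\Big(|\nabla_ag_{p,t}(x)|+\min\{O_{p,t}(x+a),w\}\Big)\le Mw^\gamma.\tag{4.1}$$
By Proposition 3.1, Lemma 2.2 and Markov's inequality,
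$$N^{-n}\sum_{x\in T}\mathbb P\big(x\text{ is not good for }(p,t)\big)\le\frac CM\sum_{w\text{ dyadic}}w^{\zeta-\gamma}\le2^{-n-3},\tag{4.2}$$
provided $M$ is large. We fix such an $M$, independent of $N$, $p$ and $t$.

Good columns have two properties. First, if $x$ and $y$ are both good for $(p,t)$, then
$$|g_{p,t}(x)-g_{p,t}(y)|\le C|x-y|^\gamma.\tag{4.3}$$
To see this, take the smallest dyadic $w\ge|x-y|_\infty$. The cubes of radius $w$ around $x$ and $y$ share at least $w^n$ points. Averaging the triangle inequality over these points and using (4.1) gives (4.3).

Second, if $x$ is good and $h_{p,t}(x)=0$, then for every dyadic $w\le N$,
$$\#\big\{(a,k)\in Q_w:\ \chi_{p,t}(x+a,k)\ne\mathbf 1_{\{k<p\cdot a\}}\big\}\le Cw^{n+\gamma}.\tag{4.4}$$
Indeed, the column $x+a$ has height $p\cdot a+\nabla_ag_{p,t}(x)$. It therefore contributes at most $3\min\{O_{p,t}(x+a),w\}+|\nabla_ag_{p,t}(x)|+1$ sites.

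### 4.2. The overlap of different slopes

We count the interfaces of slope $p$ that pass through $(x,0)$ in a good column:
$$m_p(x):=\#\{t\in\mathbb Z:\ x\text{ is good for }(p,t),\ h_{p,t}(x)=0\}.$$
The vertical covariance of the minimal minimizers gives
$$\mathbb E\,m_p(x)=\mathbb P\big(x\text{ is good for }(p,0)\big).\tag{4.5}$$

**Lemma 4.1.** *For any two slopes $p$ and $p'$,*
$$N^{-n}\sum_{x\in T}\mathbb E\big[m_p(x)m_{p'}(x)\big]\le C\max\{|p-p'|,1/N\}^{-\gamma/(1-\gamma)}.$$

*Proof.* Let $X_t$ be the set of $x\in T$ that are good for both $(p,0)$ and $(p',t)$, and satisfy $h_{p,0}(x)=h_{p',t}(x)$. By vertical covariance, the left-hand side equals
$$N^{-n}\,\mathbb E\sum_{t\in\mathbb Z}\#X_t .$$
We bound this sum deterministically. Let $\theta:=|p-p'|$.

If $x\in X_t$, then $|t-(p-p')\cdot x|\le2MN^\gamma$. So at most $C(\theta N+N^\gamma)$ of the sets $X_t$ are non-empty.

If $\theta\le N^{\gamma-1}$, the trivial bound $\#X_t\le N^n$ gives $N^{-n}\sum_t\#X_t\le CN^\gamma$. This is enough, because in this case $\max\{\theta,1/N\}\le N^{\gamma-1}$.

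Suppose now that $\theta>N^{\gamma-1}$, and put $\ell:=\theta^{-1/(1-\gamma)}$, so that $c\le\ell\le N$. For $x,y\in X_t$, we apply (4.3) to both interfaces and find
$$|(p-p')\cdot(x-y)|\le C|x-y|^\gamma .$$
If the component of $x-y$ orthogonal to $p-p'$ has length at most $\ell$, it follows that
$$|x-y|\le\ell+C\ell^{1-\gamma}|x-y|^\gamma,$$
and hence $|x-y|\le C\ell$.

The box $T$ is covered by $C(N/\ell)^{n-1}$ cylinders parallel to $p-p'$, with cross-sections of diameter at most $\ell$. When $n=1$, this is a single line. Each cylinder contains at most $C\ell^n$ points of $X_t$, so $\#X_t\le CN^{n-1}\ell$. We conclude that
$$N^{-n}\sum_t\#X_t\le C\theta\ell=C\theta^{-\gamma/(1-\gamma)}.\qquad∎$$

Let $P_N:=I\cap N^{-1}\mathbb Z^n$. For $x\in T$, consider the random measure on $I$
$$\mu_x:=\frac1{\#P_N}\sum_{p\in P_N}m_p(x)\,\delta_p,$$
and its truncated energy
$$\mathcal I_N(\mu_x):=\iint\max\{|p-p'|,1/N\}^{-\alpha}\,d\mu_x(p)\,d\mu_x(p').$$
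Since $\alpha+\gamma/(1-\gamma)<n$, Lemma 4.1 implies
$$N^{-n}\sum_{x\in T}\mathbb E\,\mathcal I_N(\mu_x)\le C.\tag{4.6}$$

The central box $T':=\{N/4,\dots,3N/4-1\}^n$ contains a fraction $2^{-n}$ of the columns. By (4.2) and (4.5), at least three quarters of the $x\in T'$ satisfy $\mathbb E\,\mu_x(I)\ge1/2$. By (4.6), at least half of them satisfy $\mathbb E\,\mathcal I_N(\mu_x)\le C$. We fix a deterministic $x_N\in T'$ with both properties.

As $\mu_x(I)^2\le C\,\mathcal I_N(\mu_x)$, the Paley–Zygmund and Markov inequalities provide $c_0>0$, independent of $N$, such that
$$\mathbb P\big(\mu_{x_N}(I)\ge1/4\ \text{ and }\ \mathcal I_N(\mu_{x_N})\le1/c_0\big)\ge c_0.\tag{4.7}$$

### 4.3. Unconstrained minimizers and ground states

For each $N$, we apply the above construction to the environment translated by $(x_N,0)$, and then translate all configurations back. In this way the distinguished site becomes the origin, and the environment is the same for all $N$.

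Let $\mu^N$ be the resulting measure, and $\mathcal A_N$ the event in (4.7). By Fatou's lemma, the event $\mathcal A$ that infinitely many $\mathcal A_N$ occur has probability at least $c_0$.

Fix an environment in $\mathcal A$. Along a subsequence of these values of $N$, the measures $\mu^N/\mu^N(I)$ converge weakly to a probability measure $\mu$ on $I$. For each $\rho>0$, the kernel $\max\{|p-p'|,\rho\}^{-\alpha}$ is continuous, and its integral against $\mu\otimes\mu$ is at most $16/c_0$. Letting $\rho\to0$, we get
$$\iint|p-p'|^{-\alpha}\,d\mu(p)\,d\mu(p')<\infty .$$
Hence the support of $\mu$ has Hausdorff dimension at least $\alpha$ [M95, Chapter 8].

**Lemma 4.2.** *For every $p$ in the support of $\mu$, there is a $\gamma$-planelike ground state with normal parallel to $(-p,1)$.*

*Proof.* Along the subsequence, there are slopes $p_N\to p$ charged by $\mu^N$. For each of them there is a minimal minimizer $\chi_N$ whose column at the origin is good and has height $0$. Passing to a further subsequence, $\chi_N\to\chi$ pointwise.

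Estimate (4.4) passes to the limit, since replacing $p_N$ by $p$ affects at most one site per column of $Q_w$ when $N$ is large. So $u:=2\chi-1$ is $\gamma$-planelike with the required normal.

Let $\Gamma$ be finite, and let $\chi'$ agree with $\chi$ outside $\Gamma$. Let $\chi_N'$ equal $\chi'$ on $\Gamma$ and $\chi_N$ elsewhere. Let $\chi_N''$ be obtained by repeating this modification in every period. For large $N$, the set $\Gamma$ lies well inside the fundamental domain, and $\chi_N''$ is admissible. We claim that
$$0\le G(\chi_N'')-G(\chi_N)=H_\Gamma(\chi_N')-H_\Gamma(\chi_N)+o(1).\tag{4.8}$$
The inequality is the minimality of $\chi_N$. By (2.2), the two differences of energies can disagree for only two reasons.

- The set $\Gamma$ interacts with its periodic copies. These are at distance at least $N/2$, so this interaction is $O(N^{-d-s})$.
- The field $\mathcal M$ acts on $\Gamma$. The central column is good and has height $0$, so the strength of the field on $\Gamma$ is $O(\varepsilon N^\gamma)$.

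Both contributions vanish as $N\to\infty$, which proves (4.8). Since $K$ is summable, we may pass to the limit by dominated convergence, and we obtain $H_\Gamma(\chi)\le H_\Gamma(\chi')$. ∎

### 4.4. Completion of the proofs

*Proof of Theorem 1.3.* By ergodicity, almost surely some translate of the environment belongs to $\mathcal A$. Translating a $\gamma$-planelike ground state gives a $\gamma$-planelike ground state of the translated environment, with the same normal.

The map $p\mapsto(-p,1)/\sqrt{1+|p|^2}$ is bi-Lipschitz on $I$. So, by Lemma 4.2, the normals of $\gamma$-planelike ground states form a set of dimension at least $\alpha$ within the image of $I$.

We apply this to all cubes $I$ with rational vertices, to a sequence $\alpha\uparrow n-\gamma/(1-\gamma)$, and to all the symmetries of the lattice. This gives the theorem. ∎

*Proof of Theorem 1.2.* Take $d=2$ in Theorem 1.3, and let $\gamma$ decrease to $\zeta=(1+2s)/4$ along a sequence. A $\gamma$-planelike configuration with $\gamma<1/2$ is $\frac12$-planelike, and
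$$1-\frac{\zeta}{1-\zeta}=\frac{2-4s}{3-2s}>0 .$$
Ground states with different normals are different, so there are uncountably many of them. ∎

*Proof of Corollary 1.4.* When $\eta$ is bounded, $J_{ij}$ is comparable to $|i-j|^{-d-s}$. We can therefore use the density estimate of [CDV, Proposition 3.3], whose proof does not involve periodicity. It states that, for a ground state, each phase occupies at least $c\ell^d$ sites of a cube of radius $\ell$ centred on the interface.

Let $i$ be an interface site with $\rho:=|\omega\cdot i|$ large. The cube of radius $c\rho$ around $i$ lies on one side of the hyperplane, and is contained in $Q_{C|i|}$. It contains at least $c\rho^d$ sites $j$ with $u_j(\omega\cdot j)>0$. Hence $\rho^d\le C|i|^{d-1+\gamma}$, as claimed. ∎

## Appendix A. Interfaces of bounded width do not exist

*Proof of Theorem 1.5.* By the symmetries of the lattice, it suffices to fix $M\in\mathbb N$ and exclude, for all $p\in[-1,1]^n$ at once, ground states with
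$$\chi(x,k)=1\ \text{ for }k<p\cdot x-M,\qquad\chi(x,k)=0\ \text{ for }k>p\cdot x+M.\tag{A.1}$$
Choose $\beta_1<\beta_2\le\beta_3$ such that the events $\{\eta\le\beta_1\}$ and $\{\beta_2\le\eta\le\beta_3\}$ both have positive probability. Put $M':=M+n+2$. Constants may now depend on $M$ and on the $\beta_l$.

Let $\Lambda\subset\mathbb Z^n$ be a cube of side $\ell$, and let $p'\in[-1,1]^n$. We call $\Lambda$ *favourable for $p'$* if the following two conditions hold.

- Every edge with an endpoint in $\{x\in\Lambda,\ |k-p'\cdot x|\le M'\}$ has $\eta\in[\beta_2,\beta_3]$.
- Every other edge with an endpoint in $\{x\in\Lambda,\ |k-p'\cdot x|\le4M'\}$ has $\eta\le\beta_1$.

For fixed $\ell$, this event has probability bounded below uniformly in $p'$ and $\Lambda$. The events associated with cubes at distance at least $2$ are independent.

There are $O(R^n)$ slopes $p'\in[-1,1]^n\cap R^{-1}\mathbb Z^n$. Each of them has no favourable cube in $[-R,R]^n$ with probability at most $e^{-c(\ell)R^n}$, for large $R$. By the Borel–Cantelli lemma, almost surely every $p$ admits a slope $p'$ and a cube $\Lambda$, favourable for $p'$, such that $|(p-p')\cdot x|\le n$ on $\Lambda$.

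Suppose that $\chi$ satisfies (A.1). Let $\chi'$ equal $\mathbf 1_{\{k<p\cdot x+3M'\}}$ in the columns over $\Lambda$, and $\chi$ elsewhere.

By (2.1), the long-range energy changes by
$$\sum_x\sum_{(a,\delta)}K(a,\delta)\,(B'-B)(x;a,\delta),$$
where $B'$ refers to $\chi'$. Here the linear terms cancel, because the change of height has finite support. The terms with both $x$ and $x+a$ in $\Lambda$ have $B'=0$, and those with neither in $\Lambda$ vanish. In the remaining ones, $B'\le C$, and $B'=0$ unless $|b|\le C$. So the change is at most
$$C\ell^{n-1}\sum_{a\ne0}|a|^{1-d-s}\le C\ell^{n-1}.$$

Over $\Lambda$, the configuration $\chi$ breaks at least $(1+|p|_1)\ell^n-C\ell^{n-1}$ nearest-neighbour bonds, each with $\eta\ge\beta_2$. The configuration $\chi'$ breaks at most $(1+|p|_1)\ell^n+C\ell^{n-1}$ of them, each with $\eta\le\beta_1$. Along the lateral boundary, $\chi'$ breaks at most $C\ell^{n-1}$ further bonds, each with $\eta\le\beta_3$.

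The total energy therefore changes by at most $-(\beta_2-\beta_1)\ell^n+C\ell^{n-1}$. This is negative if $\ell$ was chosen large, so $\chi$ is not a ground state. ∎

## Conclusions

For the disordered Ising ferromagnet with an additional tail $\kappa|i-j|^{-d-s}$, $s<1-1/d$, we have shown that:

- non-constant ground states exist in every dimension $d\ge2$, for any disorder of finite variance and any $\kappa>0$;
- their normals are dense in the sphere and form a set of positive Hausdorff dimension;
- they stay sublinearly close to hyperplanes, but for non-degenerate disorder never within a bounded distance.
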